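\documentclass[leqno,10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\bCh}{\mathbf{Ch}}
\newcommand{\bHP}{\mathbf{HP}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fin}{\mathrm{fin}}
\numberwithin{equation}{section}

\begin{document}

\title[The Connes-Chern character in conformal geometry]{THE CONNES-CHERN CHARACTER IN CONFORMAL GEOMETRY: THE ROUND SPHERE, ODD DIMENSIONS, AND ELEMENTS OF INFINITE ORDER}
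\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ponge and Wang computed the Connes-Chern character of the Dirac operator over a crossed product $C^\infty(M)\rtimes G$ when $M$ has even dimension and $G$ acts by isometries. We compute it for the full conformal group of every closed connected spin manifold, in every dimension. This includes the M\"obius group of the round sphere, which they left open, and the diffeomorphism group of the circle. The character is represented by a conformally invariant fixed-point cocycle. Its component at a conjugacy class is non-zero exactly when the elements of the class have finite order and have a fixed point.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected spin manifold of dimension $n$ with a conformal structure $\sC$, and let $G$ be its group of conformal spin diffeomorphisms. The sign of the Dirac operator defines a Fredholm module over $C^\infty(M)\rtimes G$, and hence a Connes-Chern character $\bCh(\sC)$ in periodic cyclic cohomology. For even $n$ this is the character of the twisted spectral triple of Connes-Moscovici~\cite{CM08}. The local index problem in conformal geometry asks for a geometric formula for this class.

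Ponge and Wang~\cite[Theorem~7.8]{PW2} obtained such a formula for groups of isometries in even dimension, following related computations of Chern-Hu~\cite{CH} and Azmi~\cite{Az}. By the Ferrand-Obata theorem this settles the conformal problem in even dimension unless $(M,\sC)$ is the round sphere. The introduction of~\cite{PW1} singles out the sphere as the remaining case, the difficulty being the non-elliptic M\"obius transformations. It also postpones odd dimensions and the invariants attached to diffeomorphisms of infinite order.

We solve the problem with no assumption on $n$ or $\sC$ (Theorem~\ref{thm:main}). The class $\bCh(\sC)$ is represented by the cocycle whose components are
\begin{equation*}
\varphi_m(f^0u_{\phi_0},\dots,f^mu_{\phi_m})=\frac{\kappa_n}{m!}\sum_a(2\pi)^{-\frac a2}\int_{M^\phi_a}f^0d\hat f^1\wedge\cdots\wedge d\hat f^m\wedge\hat A(R^{TM^\phi})\wedge\nu_\phi(R^{\cN^\phi})
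\end{equation*}
if $\phi=\phi_0\cdots\phi_m$ has finite order, and $0$ otherwise. Here $\kappa_n$ is an explicit constant, and the curvatures are those of any $\phi$-invariant metric in $\sC$. No $G$-invariant metric is required. Every conjugacy class of finite order with a fixed point contributes a non-zero class. Thus we determine the exact support of $\bCh(\sC)$; in particular, the terms of the formula of~\cite{PW2} that come from isometries of infinite order are coboundaries. The range of the theorem is optimal, since a diffeomorphism that commutes with the sign of the Dirac operator modulo compact operators is conformal (Remark~\ref{rem:optimal}).

Several parts of the problem have been studied before. Moscovici~\cite{Mo} proved a residue formula for the stabilizer of a point in the M\"obius group. On the circle, Connes-Moscovici~\cite{CM08} computed the local cocycle when all fixed points are non-degenerate. In dimension two, Perrot~\cite{Pe} proved an index formula for the Dolbeault operator and local conformal maps. It contains traces attached to degenerate fixed points, and he asked whether these are non-trivial in periodic cyclic cohomology. Perrot-Rodsphon~\cite{PR} proved an index theorem for arbitrary diffeomorphism groups, localized at the unit of the group. For further index formulas for non-isometric actions, including torsion-free groups on the circle, see~\cite{SS}. In odd dimension, Yong Wang~\cite{Wa} treated an orientation-reversing involution, and the case of isometries is announced in~\cite{PW2}.

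The proof has three steps. The first disposes of the elements of infinite order. By work of Burghelea~\cite{Bu} and Nistor~\cite{Ni} (see also~\cite{Cr,Po}), the periodicity operator acts on the corresponding components through an Euler class of the centralizer. We show that this class is always zero for conformal groups, and we write down continuous primitives. No analysis at degenerate fixed points is then needed.

The second step concerns elements of finite order on the sphere. Their centralizers need not preserve a metric, so we do not use heat kernels. We lower the degree of Connes' cocycle to the dimension of the fixed-point set by means of a flat trace. We then show that the resulting cocycle is \emph{equal} to the local one (Proposition~\ref{prop:exact}). For the identity element this equality is a theorem of Langmann~\cite{La}.

The third step concerns all other manifolds, where $G$ preserves a metric. In even dimension we quote~\cite{PW2}. In odd dimension we combine the heat asymptotics of~\cite{PW2} on $M\times S^1$ with a transgression in the manner of~\cite{CM93,Ge}.

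Sections~\ref{sec:character} and~\ref{sec:cocycle} define the two sides of the formula. The three steps occupy Sections~\ref{sec:infinite}, \ref{sec:sphere} and~\ref{sec:isometries}. The main theorem and its consequences are in Section~\ref{sec:main}. References to~\cite{PW2} use the numbering of the arXiv version.

\section{The Connes-Chern Character of a Conformal Structure}\label{sec:character}

This section fixes the notation and defines $\bCh(\sC)$ for both parities of $n$.

Throughout, $M$ is a closed connected oriented spin manifold of dimension $n\geq1$, with spinor bundle $S$ and conformal structure $\sC$. We let $G$ be the discrete group of pairs $(\phi,\phi^S)$, where $\phi$ is an orientation-preserving diffeomorphism preserving $\sC$ and $\phi^S$ is a lift of $\phi$ to the spin structure. We write $\phi$ for such a pair. The map $G\to\operatorname{Diff}(M)$ has kernel $\{\pm1\}$; its image is denoted by $\overline G$. Our formula restricts to any subgroup of $G$, so nothing is lost by working with the whole group.

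We shall use the Ferrand-Obata theorem~\cite{Fe,Ob,Sc}: if $n\geq2$ and $(M,\sC)$ is not conformal to the round sphere, then its conformal group is a compact Lie group and preserves a metric in $\sC$. For the round sphere, $n\ge2$, we have $\overline G=\mathrm{SO}_0(n+1,1)$. For $n=1$ we have $\overline G=\operatorname{Diff}^+(S^1)$.

The Hilbert space $\cH$ of $L^2$ spinor half-densities depends only on $\sC$, and $G$ acts on it by unitaries $U_\phi$. The Dirac operators on $\cH$ satisfy $D_{k^2g}=k^{-1/2}D_gk^{-1/2}$. Let $\gamma$ be the grading if $n$ is even, and let $\gamma=1$ if $n$ is odd. The Clifford action is normalized by $c(\xi)^2=-|\xi|^2$ and, in an oriented orthonormal coframe, by
\begin{equation}\label{eq:kappa}
\tr[\gamma c(e^1)\cdots c(e^n)]=2^{\frac n2}\kappa_n,\qquad
\kappa_n=\begin{cases}(-i)^{n/2}&n\text{ even},\\ 2^{-1/2}(-i)^{(n+1)/2}&n\text{ odd}.\end{cases}
\end{equation}
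We write $\Psi^r$ for the Fr\'echet space of pseudodifferential operators of order $r$ and type $(1,0)$, and $\cL^p$ for the Schatten classes.

\subsection{Cochains}
The algebra $\cA=C^\infty(M)\rtimes G$ is spanned by the monomials $fu_\phi$, which act on $\cH$ as $fU_\phi$. When a cochain is evaluated on monomials $a^j=f^ju_{\phi_j}$, $0\leq j\leq m$, we always set
\begin{equation*}
\phi=\phi_0\cdots\phi_m,\qquad \hat f^j=f^j\circ(\phi_0\cdots\phi_{j-1})^{-1}.
\end{equation*}
A cochain is \emph{continuous} if it is continuous in $(f^0,\dots,f^m)$ for each choice of the $\phi_j$. We use the Hochschild coboundary $b$ and Connes' operator
\begin{gather*}
B\rho(a^0,\dots,a^m)=\sum_{j=0}^m(-1)^{mj}B_0\rho(a^j,\dots,a^m,a^0,\dots,a^{j-1}),\\
B_0\rho(a^0,\dots,a^m)=\rho(1,a^0,\dots,a^m)+(-1)^m\rho(a^0,\dots,a^m,1).
\end{gather*}
The cohomology of $b+B$ on continuous cochains with finitely many non-zero components is denoted by $\bHP^\bullet(\cA)$, and $\sim$ means cohomologous in this complex.

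If $\fc\subset G$ is invariant under conjugation, we let $\rho^\fc$ be the cochain that agrees with $\rho$ when $\phi\in\fc$ and vanishes on all other monomials. The projection $\rho\mapsto\rho^\fc$ commutes with $b$ and $B$. In particular $\rho=\rho^\fin+\rho^\infty$, according to whether $\phi$ has finite or infinite order.

\subsection{The character}
Call a selfadjoint classical pseudodifferential operator $F$ of order $0$ \emph{admissible} if it has principal symbol $F(\xi)=ic(\xi)/|\xi|$ and, for even $n$, anticommutes with $\gamma$. The sign of $D_g$ is an example. The symbol is $G$-invariant, so $[F,fU_\phi]\in\Psi^{-1}U_\phi\subset\cL^p$ for $p>n$. If $F^2=1$, the cocycles of Connes~\cite{Co85} are
\begin{equation}\label{eq:tau}
\tau_m(a^0,\dots,a^m)=\lambda_m\Tr\big[\gamma F[F,a^0]\cdots[F,a^m]\big],\qquad\lambda_m=\frac{\Gamma(\frac m2+1)}{2\,m!},
\end{equation}
where $m\geq n$ and $m\equiv n \bmod 2$. They are continuous cyclic cocycles, and their class does not depend on $m$. For a general admissible $F$ we apply~\eqref{eq:tau} to the representation $a\oplus0$ on $\cH\oplus\cH$ and to the involution
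\begin{equation*}
\tilde F=\begin{pmatrix}\sin(\pi F/2)&\cos(\pi F/2)\\ \cos(\pi F/2)&-\sin(\pi F/2)\end{pmatrix},
\end{equation*}
with grading $\gamma\oplus(-\gamma)$ if $n$ is even. Note that $\cos(\pi F/2)\in\cL^p$, since $F^2-1\in\cL^p$. If $F^2=1$ we recover~\eqref{eq:tau}. If $F$ is the sign of $D_g$ we recover the invertible double used in~\cite{PW2}.

We recall Connes' homotopy lemma~\cite[Part~I, \S5 and \S7]{Co85}. For a fixed involution $F$ and a $C^1$ family of representations $\pi_t$ such that $[F,\pi_t(a)]$ is $C^1$ in $\cL^p$, the class of the character is independent of $t$. The primitive is an integral of traces of products of the operators $\pi_t(a^j)$, $\dot\pi_t(a^j)$ and $[F,\pi_t(a^j)]$, so it is continuous for the families used here. A path of involutions $F_t$ with $\dot F_t$ continuous in $\cL^p$ is reduced to this case by conjugating with the solution of $\dot W=\frac12\dot F_tF_tW$, $W_0=1$.

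The admissible operators form an affine space, and any two of them differ by an element of $\Psi^{-1}$. Hence they all define the same class
\begin{equation*}
\bCh(\sC)\in\bHP^{n}(\cA).
\end{equation*}

\begin{proposition}
For even $n$, the class $\bCh(\sC)$ is the Connes-Chern character of the conformal Dirac spectral triple of~\cite{CM08,PW1}.
\end{proposition}

\begin{proof}
Write $\phi_*g=k_\phi^2g$ and $\sigma^t(fu_\phi)=k_\phi^tfu_\phi$. Suppose that $D=D_g$ is invertible, with sign $F$. Put $D_t=F|D|^t$ and $\pi_t(a)=D_t^{-1}\sigma^t(a)D_t$. Comparing principal symbols shows that $a-\pi_t(a)\in\Psi^{-1}U_\phi$ for $a=fu_\phi$, and this operator is smooth in $t$ in $\cL^p$ for $p>n$. The cocycle
\begin{equation*}
(-1)^q\lambda_{2q}\Tr\big[\gamma(a^0-\pi_t(a^0))\cdots(a^{2q}-\pi_t(a^{2q}))\big]
\end{equation*}
is half the difference of the characters of the two modules $\cH^\pm\oplus\cH^\pm$, with representation $a\oplus\pi_t(a)$ and the flip as involution. So its class does not depend on $t$. At $t=0$ it is $\tau_{2q}$, and at $t=1$ it is the character of the twisted triple. This covers the round sphere.

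The twisted character does not depend on $g\in\sC$ by~\cite[\S7]{PW1}. In the other cases we may therefore take $g$ to be $G$-invariant. Then $k_\phi=1$, and the same homotopy applies to the invertible double.
\end{proof}

\section{The Fixed-Point Cocycle}\label{sec:cocycle}

We now construct the local side of the formula and check that it depends only on $\sC$.

Let $\phi\in G$ have finite order. Averaging gives a $\phi$-invariant metric in $\sC$. The fixed-point set $M^\phi$ is a disjoint union of submanifolds $M_a^\phi$ of dimension $a\equiv n\bmod2$. Let $\cN^\phi$ be the normal bundle and $\phi^\cN$ the action of $\phi$ on it. At a point of $M^\phi_a$, and in a suitable orthonormal coframe,
\begin{equation*}
\phi^S=\pm\prod_{j=1}^{(n-a)/2}\Big(\cos\frac{\alpha_j}2+\sin\frac{\alpha_j}2\,c(e^{a+2j-1})c(e^{a+2j})\Big),
\end{equation*}
where the $\alpha_j\in(0,\pi]$ are the rotation angles of $\phi^\cN$. Among Clifford monomials of the parity of $n$, only the top one has non-zero trace against $\gamma$. Hence, for any covectors $\xi_1,\dots,\xi_a$ with tangential parts $\xi_1',\dots,\xi'_a$,
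\begin{equation}\label{eq:clifford}
\tr\big[\gamma c(\xi_1)\cdots c(\xi_a)\phi^S\big]=2^{\frac a2}\kappa_n{\det}^{\frac12}(1-\phi^\cN)\det(\xi'_1,\dots,\xi'_a),
\end{equation}
up to a sign. We orient $M_a^\phi$ so that this sign is $+$; an isolated point is oriented by a sign. This is the convention of~\cite[\S6.4]{BGV} and~\cite{PW2}. On $M^\phi_a$ define
\begin{equation}\label{eq:Omega}
\Omega_\phi=\kappa_n(2\pi)^{-\frac a2}\hat A(R^{TM^\phi})\wedge\nu_\phi(R^{\cN^\phi}),
\end{equation}
where $\hat A(R)={\det}^{1/2}\big(\frac{R/2}{\sinh(R/2)}\big)$ and $\nu_\phi(R)={\det}^{-1/2}(1-\phi^\cN e^{-R})$, both with positive constant term.

\begin{lemma}\label{lem:Omega}
The closed form $\Omega_\phi$ does not depend on the $\phi$-invariant metric in $\sC$. On the round sphere it is the constant $\kappa_n(2\pi)^{-a/2}{\det}^{-1/2}(1-\phi^\cN)$.
\end{lemma}

\begin{proof}
Replace $g$ by $e^{2h}g$. The induced metric on $M^\phi$ changes conformally, so its Pontryagin forms are unchanged~\cite{Av,CS}. The normal connection changes by the scalar form $dh$, so its curvature is unchanged.

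On $S^n$, $n\geq2$, the element $\phi$ fixes a point of hyperbolic space and hence preserves a round metric in $\sC$. Then $M^\phi$ is empty or a great subsphere, with zero Pontryagin forms and flat normal bundle. For $n=1$ the claim is trivial.
\end{proof}

For $m\equiv n\bmod 2$ we set
\begin{equation}\label{eq:varphi}
\varphi_m(a^0,\dots,a^m)=\begin{cases}\displaystyle\frac1{m!}\int_{M^\phi}f^0d\hat f^1\wedge\cdots\wedge d\hat f^m\wedge\Omega_\phi&\text{if $\phi$ has finite order},\\[6pt] 0&\text{otherwise}.\end{cases}
\end{equation}

\begin{proposition}
Each $\varphi_m$ is a continuous cyclic cocycle, and so $\varphi=(\varphi_m)_{m\le n}$ defines a class in $\bHP^n(\cA)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:Omega}, any $\psi\in G$ carries the oriented manifold $M^\phi$ and the form $\Omega_\phi$ to $M^{\psi\phi\psi^{-1}}$ and $\Omega_{\psi\phi\psi^{-1}}$. Consider the functional $\omega u_\phi\mapsto\int_{M^\phi}\omega\wedge\Omega_\phi$, set to zero for $\phi$ of infinite order. It is a closed graded trace on $\Omega^\bullet(M)\rtimes G$, where $du_\phi=0$. The cochain $m!\,\varphi_m$ is the character of its part of degree $m$.
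\end{proof}

\section{Elements of Infinite Order}\label{sec:infinite}

The purpose of this section is to show that elements of infinite order carry no periodic cyclic cohomology. We start with a property of centralizers.

For the circle we need four classical theorems on orientation-preserving smooth diffeomorphisms; all are proved in~\cite{Na}.
\begin{itemize}
\item (Denjoy) A circle diffeomorphism with irrational rotation number is topologically conjugate to a rotation.
\item (Kopell) If two diffeomorphisms of a compact interval commute, and exactly one of them has an interior fixed point, then that one is the identity.
\item (H\"older) A group acting freely on an open interval is abelian.
\item (Sacksteder) Suppose that a finitely generated group of circle diffeomorphisms has no finite orbit and does not act minimally. Then its unique minimal set is a Cantor set, and some element has a fixed point in this set with derivative $\neq1$.
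\end{itemize}

\begin{lemma}\label{lem:chi}
If $\phi\in G$ has infinite order, there is a homomorphism $\chi$ from its centralizer to $(\C,+)$ such that $\chi(\phi)=1$.
\end{lemma}

\begin{proof}
Let $Z$ be the centralizer of $\phi$ in $\overline G$. As $\C$ is divisible, it is enough to show that $\phi$ has infinite order in some abelian quotient of $Z$. We may replace $\phi$ by a power, since this only enlarges $Z$.

\emph{Case 1: $n\geq2$, and $\phi$ is not a parabolic transformation of the sphere.} The group $\overline G$ lies in a compact Lie group or equals $\mathrm{SO}_0(n+1,1)$. So it has a faithful complex representation of finite dimension in which $\phi$ is diagonalizable. Some eigenvalue of $\phi$ is not a root of unity. The determinant on the corresponding eigenspace is a homomorphism $Z\to\C^*$ that sends $\phi$ to an element of infinite order.

\emph{Case 2: $n\geq2$, and $\phi$ is parabolic.} In a stereographic chart $\phi(x)=Rx+v$, with $R\in\mathrm{SO}(n)$ and $Rv=v\neq0$. The only fixed point is $\infty$. Hence each $\psi\in Z$ is a similarity $x\mapsto Qx+w$, with $QR=RQ$ and $Qv-v=(R-1)w$. The last vector lies in both the kernel and the range of $R-1$, so $Qv=v$. Thus $Q$ is orthogonal, and $\chi(\psi)=\langle w,v\rangle/|v|^2$ is the required homomorphism.

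\emph{Case 3: $n=1$.} If the rotation number of $\phi$ is irrational, then $Z$ is abelian by Denjoy's theorem. Otherwise, after passing to a power, the fixed-point set $X$ of $\phi$ is a non-empty proper closed subset of $S^1$, invariant under $Z$.

We claim that if $\psi\in Z$ has a fixed point, then $\psi$ preserves each component $I$ of $S^1\setminus X$. If not, $\psi(I)\cap I=\emptyset$, so $I$ lies in a component $J$ of the set of points moved by $\psi$. The intervals $\psi^{\pm1}(I)$ lie in $J$ on either side of $I$, so the endpoints of $I$ belong to $J$. They are fixed by $\phi$, and therefore $\phi(J)=J$. By Kopell's lemma $\phi$ is the identity on $J$, a contradiction. The claim implies that such a $\psi$ fixes $\partial X$ pointwise.

Let $Z_0\subset Z$ be a finitely generated subgroup containing $\phi$. It preserves $\partial X$, so it does not act minimally. If it had no finite orbit, its minimal Cantor set would lie in $\partial X$. The element given by Sacksteder's theorem would then fix this Cantor set pointwise and have derivative $1$ on it, which is impossible. So $Z_0$ has a finite orbit. By the claim, the stabilizer $Z_1\subset Z_0$ of a component $I$ has finite index.

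By the theorems of Kopell and H\"older, $Z_1$ acts on $I$ through an abelian group, in which $\phi$ has infinite order. This gives a homomorphism $Z_1\to\C$ with value $1$ at $\phi$. Its transfer to $Z_0$ has value $[Z_0:Z_1]$ at the central element $\phi$. Hence no non-zero power of $\phi$ lies in $[Z_0,Z_0]$. Since $Z_0$ is arbitrary, none lies in $[Z,Z]$.
\end{proof}

The next result is a cochain-level form of the vanishing criterion of~\cite{Bu,Ni}. The primitive is modelled on the homotopy formula for derivations~\cite{Go}.

\begin{proposition}\label{prop:infinite}
Every continuous cyclic cocycle $\tau$ on $\cA$ satisfies $\tau^\infty\sim0$.
\end{proposition}

\begin{proof}
We may assume that $\tau=\tau^\infty$. In each conjugacy class of infinite order choose an element $\phi_*$ and a homomorphism $\chi$ as in Lemma~\ref{lem:chi}. For $\psi$ in the class choose $h_\psi\in G$ with $\psi=h_\psi^{-1}\phi_*h_\psi$. If $\alpha\beta$ lies in the class, then $h_{\alpha\beta}\,\alpha\,h_{\beta\alpha}^{-1}$ commutes with $\phi_*$, and we put
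\begin{equation*}
w(\alpha;\beta)=\chi\big(h_{\alpha\beta}\,\alpha\,h_{\beta\alpha}^{-1}\big).
\end{equation*}
Then
\begin{equation*}
w(\alpha\beta;\delta)=w(\alpha;\beta\delta)+w(\beta;\delta\alpha),\qquad w(\alpha;1)=1,\qquad w(1;\beta)=0.
\end{equation*}
In a tuple of monomials $(a^0,\dots,a^k)$ with $\phi$ of infinite order, give $a^j$ the weight
\begin{equation*}
w_j=w(\phi_j;\phi_{j+1}\cdots\phi_k\phi_0\cdots\phi_{j-1}).
\end{equation*}
Cyclic permutations permute the weights. Multiplying two cyclically adjacent entries adds their weights and does not change the others. The weights sum to $1$, and an entry equal to $1$ has weight $0$.

Let $m$ be the degree of $\tau$, and define the continuous cochain
\begin{equation*}
\rho(a^0,\dots,a^{m+1})=(-1)^mw_{m+1}\,\tau(a^{m+1}a^0,a^1,\dots,a^m),
\end{equation*}
with $\rho=0$ when $\phi$ has finite order. In $b\rho(a^0,\dots,a^{m+2})$, the first $m+1$ terms carry the weight $w_{m+2}$. The last two carry $w_{m+1}+w_{m+2}$ and $w_{m+1}$, with opposite signs and the same value of $\tau$. Thus
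\begin{equation*}
b\rho(a^0,\dots,a^{m+2})=(-1)^mw_{m+2}\,(b\tau)(a^{m+2}a^0,a^1,\dots,a^{m+1})=0.
\end{equation*}
By cyclicity $B_0\rho=w_m\tau$, and so $B\rho=(w_0+\cdots+w_m)\tau=\tau$. Therefore $\tau=(b+B)\rho$.
\end{proof}

\section{Elements of Finite Order on the Sphere}\label{sec:sphere}

In this section $M$ is the round sphere $S^n$, $n\geq1$, and $F$ is the sign of its Dirac operator. We put $F=1$ on the kernel, which is non-zero only for the periodic spin structure on $S^1$. Let $\fc$ be a conjugacy class of finite order. For $\phi\in\fc$, the set $M^\phi$ is a sphere of dimension $a\equiv n\bmod2$. It can be empty when $n$ is odd, and then we set $a=-1$.

\subsection{Lowering the degree}
We use the flat trace of Atiyah-Bott~\cite{AB}, that is, the integral of the kernel over the diagonal.

\begin{lemma}\label{lem:flat}
Let $\phi\in\fc$ and $r<-a$. For $P\in\Psi^r$ the integral
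\begin{equation*}
\Tr^\flat[PU_\phi]=\int_M\tr K_{PU_\phi}(x,x)
\end{equation*}
converges absolutely and is continuous in $P$. It is the operator trace if $r<-n$. If $X\in\Psi^{r_1}U_\alpha$ and $Y\in\Psi^{r_2}U_\beta$, with $\alpha\beta\in\fc$ and $r_1+r_2<-a$, then $\Tr^\flat[XY]=\Tr^\flat[YX]$.
\end{lemma}

\begin{proof}
For $r<-n$ the kernel is continuous and the integral is the trace. This covers the case $a=n$. If $a=-1$, the graph of $\phi$ misses the diagonal, and the first assertion follows from pseudolocality. If $0\le a<n$ we may assume $r>-n$. Then $|K_P(x,y)|\leq C_P\,d(x,y)^{-n-r}$ off the diagonal, where $C_P$ is a continuous seminorm. Moreover $d(x,\phi(x))\geq C\,d(x,M^\phi)$ with $C>0$. Since $n+r<n-a$, the integral converges and is continuous in $P$.

The last assertion holds when $X$ is smoothing. Every element of $\Psi^{r_1}$ is a limit of smoothing operators in $\Psi^{r_1+\delta}$, for each $\delta>0$. So the general case follows by continuity.
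\end{proof}

We may now define $\tau_m^\fc$ for all $m\geq a$ with $m\equiv n$, by using $\Tr^\flat$ in~\eqref{eq:tau}. By convention $\tau_{-1}^\fc=0$.

\begin{lemma}\label{lem:lower}
For these $m$ we have $\tau_m^\fc\sim\tau_a^\fc$, with a primitive of degree less than $m$.
\end{lemma}

\begin{proof}
This is Connes' periodicity computation with $\Tr^\flat$ in place of $\Tr$. Write $da=[F,a]$ and $T(X)=\Tr^\flat[\gamma X]$. Then $F\,da=-da\,F$ and $T(FX)=(-1)^{n+1}T(XF)$. It follows that $\tau_m^\fc$ is cyclic, and that
\begin{equation}\label{eq:half}
T(F\,da^0\cdots da^{m+2})=2\,T(a^0da^1\cdots da^{m+2}).
\end{equation}
For $\phi\in\fc$ put $\theta_{m+1}(a^0,\dots,a^{m+1})=T(a^0F\,da^1\cdots da^{m+1})$, and let $\theta_{m+1}$ vanish on other monomials. The sum defining $b\theta_{m+1}$ telescopes to $-T(a^0da^1\cdots da^{m+2})$. By cyclicity, $B\theta_{m+1}=(m+1)T(F\,da^0\cdots da^m)$. Every operator that occurs has order at most $-m-1<-a$, so Lemma~\ref{lem:flat} applies. As $\lambda_m=2(m+1)\lambda_{m+2}$, we obtain
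\begin{equation*}
(b+B)\big(2\lambda_{m+2}\theta_{m+1}\big)=\tau_m^\fc-\tau^\fc_{m+2}.\qedhere
\end{equation*}
\end{proof}

\subsection{An exact trace formula}
Suppose first that $n\geq2$. The next lemma expresses the known conformal invariance of the Hardy space of the Dirac operator (\emph{cf.}~\cite{GMP}).

\begin{lemma}\label{lem:hardy}
Let $\pi:S^n\setminus\{x_0\}\to\R^n$ be an orientation-preserving M\"obius chart, and let $V$ be the induced unitary on spinor half-densities. Then $VFV^{-1}$ is the Fourier multiplier $F(D_x)$ with symbol $ic(\xi)/|\xi|$. In particular, $F$ commutes with $G$.
\end{lemma}

\begin{proof}
On $\R\times S^n$ and on $\R\times\R^n$ the Dirac equation reads $(\partial_t+D)v=0$, using half-spinors when $n$ is odd. In dimension $n+1$, conformal maps transport harmonic spinors with weight $n/2$. Extend $\pi$ to a M\"obius map $\Pi$ taking the unit ball to the half-space $t>0$. The map $(t,x)\mapsto\Pi(e^{-t}x)$ is conformal, preserves the sign of $t$, and induces $V$ on $t=0$.

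Let $Ds=\lambda s$ on $S^n$ with $\lambda>0$. The eigenvalues of $D$ are $\pm(\frac n2+k)$, $k\ge0$, so $\lambda\geq n/2$. The harmonic spinor $e^{-t\lambda}s$ corresponds on the punctured unit ball to one of norm $r^{\lambda-n/2}|s|$. This is bounded, so the singularity at the origin is removable. Transport by $\Pi$ gives a harmonic spinor $v$ on $t\geq0$ with
\begin{equation*}
v(0,\cdot)=Vs,\qquad |v(t,x)|\leq C(1+t+|x|)^{-n}.
\end{equation*}
Thus $v(t,\cdot)$ is bounded in $L^2$. Its Fourier transform is $e^{-t|\xi|F(\xi)}$ times that of $Vs$, which forces $F(D_x)Vs=Vs$. For $\lambda<0$ the same argument on $t\leq0$ gives $F(D_x)Vs=-Vs$. The eigenspinors span $\cH$, so the first assertion follows. The second follows by applying the first to $\pi$ and to $\pi\circ\phi$.
\end{proof}

Let $v_a=\pi^{a/2}/\Gamma(\frac a2+1)$ be the volume of the unit ball in $\R^a$.

\begin{lemma}\label{lem:area}
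Let $a\geq1$. For $1\leq j\leq a+1$, let $p_j\in\R^a$, $m_j\geq0$ and
\begin{equation*}
u_j(\zeta)=\frac{\zeta+p_j}{\sqrt{|\zeta+p_j|^2+m_j^2}}.
\end{equation*}
Then
\begin{equation*}
\lim_{R\to\infty}\int_{|\zeta|<R}\det(u_1-u_2,\dots,u_a-u_{a+1})\,d\zeta=v_a\det(p_1-p_2,\dots,p_a-p_{a+1}).
\end{equation*}
\end{lemma}

\begin{proof}
Each determinant is the alternating sum of the $a+1$ determinants obtained by omitting one vector. So it is enough to show that the integral of $g=\det(u_1,\dots,u_a)$ tends to $v_a\det(p_1,\dots,p_a)$.

The function $\ell(\zeta)=\det(\zeta+p_1,\dots,\zeta+p_a)$ is affine, say $\ell(\zeta)=\ell(0)+\nu\cdot\zeta$, and it vanishes at $-p_1,\dots,-p_a$. If $\nu=0$, then $\ell=0$ and there is nothing to prove. Otherwise, the reflection in the hyperplane $\ell=0$ changes the sign of $\ell$ and preserves the distances $|\zeta+p_j|$, $j\le a$. So $g$ is odd under this reflection, and its integral over the ball $|\zeta+p_1|<R$ is zero.

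At infinity $g=|\zeta|^{-a}\,\nu\cdot\zeta+O(|\zeta|^{-a})$. In polar coordinates $\zeta=r\omega$, the ball $|\zeta+p_1|<R$ is given by $r<R-p_1\cdot\omega+O(R^{-1})$. Subtracting the integral over this ball gives
\begin{equation*}
\lim_{R\to\infty}\int_{|\zeta|<R}g\,d\zeta=\int_{S^{a-1}}(\nu\cdot\omega)(p_1\cdot\omega)\,d\omega=v_a\,\nu\cdot p_1=v_a\,\ell(0).\qedhere
\end{equation*}
\end{proof}

\begin{proposition}\label{prop:exact}
For $n\geq2$ we have $\tau_a^\fc=\varphi^\fc$ as cochains.
\end{proposition}

\begin{proof}
Both sides vanish if $a=-1$, so let $a\geq0$. By Lemma~\ref{lem:Omega}, $\varphi^\fc$ has a single component, of degree $a$. By Lemma~\ref{lem:hardy}, the left-hand side is $\lambda_a\Tr^\flat[\gamma XU_\phi]$, where
\begin{equation*}
X=F[F,h^0]\cdots[F,h^a],\qquad h^0=f^0,\quad h^j=\hat f^j.
\end{equation*}
Using a fine partition of unity, we may assume that the supports of the $h^j$ miss a point of $M^\phi$. Choose a M\"obius chart that sends this point to infinity. In this chart $h^j\in C_c^\infty(\R^n)$, and $\phi$ is a similarity of finite order. After a translation and a rotation, $\phi=1\oplus\phi^\cN$ on $\R^a\times\R^{n-a}$, and $\phi^S$ is a constant matrix. We write vectors as $\xi=(\xi',\xi'')$ accordingly.

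\emph{Step 1: Fourier representation.} Put $\tilde h(k)=(2\pi)^{-n}\int e^{-ik\cdot x}h(x)\,dx$. Given $\eta$ and $k=(k_0,\dots,k_a)$, set
\begin{gather*}
\xi_{a+1}=\phi\eta,\qquad\xi_j=\xi_{j+1}+k_j,\qquad F_j=F(\xi_j),\\
W(\eta,k)=\tr\big[\gamma F_0(F_0-F_1)\cdots(F_a-F_{a+1})\phi^S\big].
\end{gather*}
Define
\begin{equation*}
H(p)=\int W(\eta,k)\,\tilde h^0(k_0)\cdots\tilde h^a(k_a)\,d\eta\,dk_1\cdots dk_a,\qquad k_0=(1-\phi)\eta-p-k_1-\cdots-k_a.
\end{equation*}
With $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, we have $|F_j-F_{j+1}|\leq C\langle k\rangle^2\langle\eta\rangle^{-1}$. Since $1-\phi^\cN$ is invertible, we also have $\langle\eta''\rangle\leq C\langle p\rangle\langle k\rangle$. So for every $N$ the integrand is at most
\begin{equation*}
C_N\langle p\rangle^N\langle\eta'\rangle^{-a-1}\langle\eta''\rangle^{-N}\langle(k_1,\dots,k_a)\rangle^{-N}.
\end{equation*}
By dominated convergence, $H$ is continuous and has polynomial growth.

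Let $\beta\in C_c^\infty(\R^n)$ with $\beta(0)=1$, and let $J_\epsilon$ be convolution with a compactly supported mollifier. The operator $XU_\phi J_\epsilon\beta$ is smoothing on $S^n$, and we compute its trace from its kernel. We find that $\Tr[\gamma XU_\phi J_\epsilon\beta]=\int\tilde\beta(p)H_\epsilon(p)\,dp$, where $H_\epsilon$ is $H$ with the multiplier of $J_\epsilon$, evaluated at $\eta$, inserted in the integrand. As $\epsilon\to0$, we have $J_\epsilon\beta\to\beta$ in $\Psi^{1/2}$. Lemma~\ref{lem:flat} then gives
\begin{equation*}
\int\beta(x)\tr\big[\gamma K_{XU_\phi}(x,x)\big]=\int\tilde\beta(p)H(p)\,dp.
\end{equation*}
Replacing $\beta(x)$ by $\beta(\delta x)$ and letting $\delta\to0$, we obtain $\Tr^\flat[\gamma XU_\phi]=H(0)$.

\emph{Step 2: the spinor trace.} For $p=0$ we have $\xi_0=\eta$, and so $F_{a+1}\phi^S=\phi^SF_0$. Let $Y=(F_1-F_2)\cdots(F_a-F_{a+1})$. The identity $F_j(F_j-F_{j+1})=-(F_j-F_{j+1})F_{j+1}$ gives $F_1Y=(-1)^aYF_{a+1}$. Therefore
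\begin{equation*}
\tr[\gamma F_0F_1Y\phi^S]=(-1)^a\tr[\gamma F_0Y\phi^SF_0]=(-1)^{a+n+1}\tr[\gamma Y\phi^S]=-\tr[\gamma Y\phi^S].
\end{equation*}
Hence $W=2\tr[\gamma Y\phi^S]$. Put $\mu=2^{a/2}\kappa_n{\det}^{1/2}(1-\phi^\cN)$ and $u_j=\xi_j'/|\xi_j|$. By~\eqref{eq:clifford},
\begin{equation*}
W=2i^a\mu\det(u_1-u_2,\dots,u_a-u_{a+1}).
\end{equation*}

\emph{Step 3: integration.} Only $W$ depends on $\eta'$. Apply Lemma~\ref{lem:area} with $\zeta=\eta'$, $p_j=k_j'+\cdots+k_a'$, $p_{a+1}=0$ and $m_j=|\xi_j''|$. This gives $\int W\,d\eta'=2i^a\mu v_a\det(k_1',\dots,k_a')$; for $a=0$ there is no integration to perform. Next change variables from $\eta''$ to $k_0''$, with Jacobian $\det(1-\phi^\cN)$. Fourier inversion yields
\begin{equation*}
H(0)=\frac{2\mu v_a}{(2\pi)^a\det(1-\phi^\cN)}\int_{M^\phi}h^0dh^1\wedge\cdots\wedge dh^a.
\end{equation*}
Since $2\lambda_av_a=\pi^{a/2}/a!$, we conclude that
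\begin{equation*}
\lambda_aH(0)=\frac{\kappa_n(2\pi)^{-a/2}}{a!\,{\det}^{1/2}(1-\phi^\cN)}\int_{M^\phi}h^0dh^1\wedge\cdots\wedge dh^a.
\end{equation*}
By Lemma~\ref{lem:Omega} this is the value of $\varphi^\fc$.
\end{proof}

\subsection{The circle}
For $n=1$ the operator $F$ does not commute with $G$, but a direct computation is available.

\begin{proposition}\label{prop:circle}
For $n=1$ we have $\tau_1^\fin\sim\varphi$.
\end{proposition}

\begin{proof}
An element of finite order other than $\pm1$ has no fixed point, so its class contributes a coboundary by Lemma~\ref{lem:lower}. It remains to treat $\phi=\phi_0\phi_1=\pm1$.

Near the diagonal the kernel of $F$ is $\frac{i}{\pi(x-y)}+r(x-y)$, with $r$ smooth. Let $\psi=\phi_0^{-1}$ and $F'=U_{\phi_0}FU_{\phi_0}^{-1}$. The function
\begin{equation*}
\frac{\sqrt{\psi'(x)\psi'(y)}}{\psi(x)-\psi(y)}-\frac1{x-y}
\end{equation*}
is smooth and antisymmetric, so it vanishes on the diagonal. Thus $F'-F$ is smoothing, and its kernel on the diagonal is $r(0)(\psi'-1)$. We have $a^0[F,a^1]=\pm f^0(F'\hat f^1-\hat f^1F)$. By the identity~\eqref{eq:half} with $m=-1$,
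\begin{equation*}
\tau_1(a^0,a^1)=\frac{\sqrt\pi}2\Tr\big[a^0[F,a^1]\big]=\pm\frac{\sqrt\pi}2\Big(\frac1{i\pi}\int f^0d\hat f^1+r(0)\int f^0\hat f^1(\psi'-1)\,dx\Big).
\end{equation*}
The first term is $\varphi_1(a^0,a^1)$. The second is a multiple of $b\rho(a^0,a^1)$, where $\rho(fu_{\pm1})=\pm\int f\,dx$ and $\rho$ vanishes on all other monomials.
\end{proof}

\section{Groups of Isometries and the JLO Cocycle}\label{sec:isometries}

We turn to the case where $G$ preserves a metric $g\in\sC$, and write $D=D_g$. Formula~\eqref{eq:Omega} then makes sense for every $\phi\in G$. For differential operators $X^0,\dots,X^m$ on spinors put
\begin{equation*}
H_t(X^0,\dots,X^m)=\int_{\Delta_m}X^0e^{-t_0tD^2}\cdots X^me^{-t_mtD^2}\,dt_1\cdots dt_m,
\end{equation*}
where $\Delta_m$ is the standard simplex. We use the following results.

\begin{theorem}[Ponge-Wang~\cite{PW2}]\label{thm:PW}
Let $n$ be even, and let $\phi$ be a spin isometry.
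\begin{enumerate}
\item As $t\to0^+$, the function $\Tr[\gamma H_t(X^0,\dots,X^m)U_\phi]$ has an asymptotic expansion in integer powers of $t^{1/2}$. The exponents are bounded below in terms of $n$ and the orders of the $X^j$.
\item For $m\equiv n\bmod 2$, a function $f$ and $1$-forms $\omega^1,\dots,\omega^m$,
\begin{equation*}
\lim_{t\to0^+}t^{\frac m2}\Tr\big[\gamma H_t(f,c(\omega^1),\dots,c(\omega^m))U_\phi\big]=\frac1{m!}\int_{M^\phi}f\omega^1\wedge\cdots\wedge\omega^m\wedge\Omega_\phi.
\end{equation*}
\item If $G$ preserves $g$, then $\bCh(\sC)$ is represented by the cocycle given by the first line of~\eqref{eq:varphi} for all $\phi\in G$.
\end{enumerate}
\end{theorem}

Part~(1) combines Lemmas~3.1 and~8.4 with Proposition~3.4 of~\cite{PW2}. Part~(2) is Proposition~8.3 there, integrated as in the proof of Theorem~8.1; the constant is displayed at the end of the proof of that proposition. Part~(3) is Theorem~7.8. In~\cite{PW2} the isometries lie in the identity component. This serves only to select the lifts $\phi^S$, which for us are part of the data.

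\begin{lemma}\label{lem:odd}
Parts (1) and (2) of Theorem~\ref{thm:PW} also hold for odd $n$.
\end{lemma}

\begin{proof}
Let $\tilde M=M\times(\R/2\pi\Z)$, with coordinate $y$ on the circle and $\phi$ acting on the first factor. In terms of the Pauli matrices, its spinor bundle is $S\otimes\C^2$, with
\begin{equation*}
\tilde c(\xi)=c(\xi)\otimes\sigma_1,\qquad \tilde c(dy)=-i\otimes\sigma_2,\qquad\tilde\gamma=1\otimes\sigma_3.
\end{equation*}
This agrees with~\eqref{eq:kappa}. We have $\tilde D^2=D^2-\partial_y^2$ and $\tilde\Omega_\phi=\pi^{-1/2}\Omega_\phi$. Also $\Tr e^{t\partial_y^2}=\sqrt{\pi/t}+O(t^\infty)$. Part~(1) for $M$ follows from part~(1) for the operators $X^0\otimes\sigma_3,X^1\otimes1,\dots,X^m\otimes1$ on $\tilde M$.

Let $m$ be odd. The operator $\tilde c(dy)$ commutes with $\tilde D^2$ and anticommutes with each $\tilde c(\omega^j)$. Inserting the identity in all $m+1$ positions of $H_t$ and summing leaves $H_t$ unchanged. Hence
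\begin{multline*}
\sum_{j=0}^m(-1)^{m-j}\Tr\big[\tilde\gamma\tilde H_t\big(f,\tilde c(\omega^1),\dots,\tilde c(\omega^j),\tilde c(dy),\tilde c(\omega^{j+1}),\dots,\tilde c(\omega^m)\big)U_\phi\big]\\
=2\Tr\big[e^{t\partial_y^2}\big]\Tr\big[H_t(f,c(\omega^1),\dots,c(\omega^m))U_\phi\big].
\end{multline*}
Multiply by $t^{(m+1)/2}$. By part~(2) on $\tilde M$, each of the $m+1$ summands tends to
\begin{equation*}
\frac{2\sqrt\pi}{(m+1)!}\int_{M^\phi}f\omega^1\wedge\cdots\wedge\omega^m\wedge\Omega_\phi.
\end{equation*}
This gives part~(2) for $M$.
\end{proof}

\begin{proposition}\label{prop:isometries}
If $G$ preserves a metric in $\sC$, then $\bCh(\sC)^\fin=[\varphi]$.
\end{proposition}

\begin{proof}
For even $n$ this follows from Theorem~\ref{thm:PW}(3). Let $n$ be odd, and let $F$ be the sign of $D$, with $F=1$ on $\ker D$. It commutes with $G$. Fix an odd integer $N>2n$. We restrict all cochains to $\phi$ of finite order, and prove that $\tau_N\sim\varphi$.

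\emph{Step 1: transgression.} For $0<s\leq1$ and $u\geq0$ set $A=sD+uF$, so that $A^2=(s|D|+u)^2\geq s^2D^2+u^2$. Write
\begin{equation*}
\langle X^0,\dots,X^m\rangle=\int_{\Delta_m}\Tr\big[X^0e^{-t_0A^2}\cdots X^me^{-t_mA^2}\big]\,dt_1\cdots dt_m.
\end{equation*}
The JLO cochains~\cite{JLO} and their transgressions are
\begin{align*}
J_m&=\langle a^0,[A,a^1],\dots,[A,a^m]\rangle&&(m\text{ odd}),\\
K_m&=\sum_{j=0}^m(-1)^j\langle a^0,[A,a^1],\dots,[A,a^j],dA,[A,a^{j+1}],\dots,[A,a^m]\rangle&&(m\text{ even}),
\end{align*}
where $dA=D\,ds+F\,du$. They satisfy the standard identities~\cite{GS,CM93,Ge}
\begin{equation}\label{eq:transgression}
dJ_m=-bK_{m-1}-BK_{m+1},\qquad dK_{m+1}=bL_m+BL_{m+2}.
\end{equation}
Here $L_m$ is $ds\wedge du$ times a signed sum of the brackets obtained from $J_m$ by inserting $D$ once and $F$ once. These identities rest on Duhamel's formula and the cyclicity of the trace. Both apply here, because every entry acts continuously on the Sobolev scale and at least one $t_j$ is bounded away from $0$. For $s$ bounded away from $0$, all these forms decay rapidly as $u\to\infty$.

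Let $\Lambda_\epsilon$ be the ray $s=\epsilon$, oriented by increasing $u$. Let $\Gamma_\epsilon$ be the segment from $(\epsilon,0)$ to $(1,0)$, followed by $\Lambda_1$. Integrate the first identity in~\eqref{eq:transgression} along $\Gamma_\epsilon$ and sum over $m\leq N$. The second identity gives $d(BK_{N+1})=-bBL_N$, and we apply Stokes' theorem to it on $[\epsilon,1]\times[0,\infty)$. The result is
\begin{equation}\label{eq:stokes}
\sum_{m\leq N}J_m(\epsilon,0)-B\int_{\Lambda_\epsilon}K_{N+1}=(b+B)\rho_\epsilon,\qquad
\rho_\epsilon=\sum_{m<N}\int_{\Gamma_\epsilon}K_m-B\iint_{s\geq\epsilon}L_N.
\end{equation}

\emph{Step 2: estimates.} Let $0<t\leq1$. Weyl's law gives $\|e^{-ts^2D^2}\|_N\leq C(ts^2)^{-n/2N}$, where $\|\cdot\|_N$ is the norm of $\cL^N$. As $N>2n$, it follows that
\begin{gather*}
\|s[D,a]e^{-tA^2}\|_N\leq Cs^{\frac12}t^{-\frac12}e^{-tu^2},\qquad\|u[F,a]e^{-tA^2}\|_N\leq Cue^{-tu^2},\\
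\|De^{-tA^2}\|\leq Cs^{-1}t^{-\frac12}e^{-tu^2}.
\end{gather*}
Expand $[A,a^j]=s[D,a^j]+u[F,a^j]$ in $L_N$. The function $\prod t_j^{-1/2}$ is integrable on the simplex. So, by H\"older's inequality, every term containing some $s[D,a^j]$ is $O(s^{-1/2}(1+u)^Ne^{-u^2})$.

In the remaining terms write $D=D\langle D\rangle^{-1/2}\cdot\langle D\rangle^{1/2}$, where $\langle D\rangle=(1+D^2)^{1/2}$. The second factor commutes with $F$ and with the heat operators, so we can move it next to some $[F,a^j]$. Their product lies in $\Psi^{-1/2}U_{\phi_j}\subset\cL^N$. Since $\|D\langle D\rangle^{-1/2}e^{-tA^2}\|\leq Cs^{-1/2}t^{-1/2}e^{-tu^2}$, we get the same bound as before. Therefore $\iint_{s\geq\epsilon}L_N$ converges as $\epsilon\to0$.

On $\Lambda_\epsilon$ we have $dA=F\,du$, and the terms of $K_{N+1}$ that contain some $s[D,a^j]$ are $O(\epsilon^{1/2}(1+u)^Ne^{-u^2})$. In the other terms $e^{-tA^2}\to e^{-tu^2}$ strongly, and so $[F,a]e^{-tA^2}$ converges in $\cL^N$. The limits of these $N+2$ terms are equal, because $F$ anticommutes with $[F,a]$. By dominated convergence,
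\begin{equation*}
\lim_{\epsilon\to0}\int_{\Lambda_\epsilon}K_{N+1}=\frac1{(N+1)!}\int_0^\infty u^{N+1}e^{-u^2}du\;\Tr\big[a^0F[F,a^1]\cdots[F,a^{N+1}]\big].
\end{equation*}
The integral equals $\frac12\Gamma(\frac N2+1)$. As in the proof of Lemma~\ref{lem:lower}, applying $B$ to the right-hand side gives $\tau_N$.

\emph{Step 3: finite parts.} By Lemma~\ref{lem:odd}, $J_m(\epsilon,0)\to\varphi_m$. Thus the left-hand side of~\eqref{eq:stokes} tends to $\varphi-\tau_N$. On the segment $u=0$, Lemma~\ref{lem:odd} gives an expansion of each $K_m$ in integer powers of $s$. Together with Step~2, this shows that
\begin{equation*}
\rho_\epsilon=\sum_{j=1}^{j_0}\epsilon^{-j}\rho^{(j)}+\rho'\log\epsilon+\rho+o(1)
\end{equation*}
pointwise, with $j_0$ independent of the arguments. The coefficients are successive pointwise limits of continuous multilinear forms on the Fr\'echet space $C^\infty(M)$. So they are continuous, by the Banach-Steinhaus theorem. Taking constant terms in~\eqref{eq:stokes} gives $\varphi-\tau_N=(b+B)\rho$.
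\end{proof}

\section{The Local Index Formula in Conformal Geometry}\label{sec:main}

We can now assemble the three steps.

\begin{theorem}\label{thm:main}
Let $M$ be a closed connected spin manifold of dimension $n\geq1$, let $\sC$ be any conformal structure on $M$, and let $G$ be the group of all conformal spin diffeomorphisms.
\begin{enumerate}
\item The Connes-Chern character $\bCh(\sC)$ is represented in $\bHP^n(C^\infty(M)\rtimes G)$ by the fixed-point cocycle~\eqref{eq:varphi}.
\item The component of $\bCh(\sC)$ at the conjugacy class of $\phi$ is non-zero if and only if $\phi$ has finite order and $M^\phi\neq\emptyset$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:infinite} we have $\bCh(\sC)=\bCh(\sC)^\fin$. If $n=1$, part~(1) follows from Proposition~\ref{prop:circle}. If $n\geq2$ and $(M,\sC)$ is the round sphere, then Lemma~\ref{lem:lower} and Proposition~\ref{prop:exact} give $\tau_n^\fc\sim\varphi^\fc$ for every class $\fc$ of finite order. The primitives have degree less than $n$ and are supported on distinct classes, so their sum is a continuous primitive of $\tau_n^\fin-\varphi$. In all other cases $G$ preserves a metric by the Ferrand-Obata theorem, and Proposition~\ref{prop:isometries} applies. This proves~(1), and also the ``only if'' part of~(2).

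Conversely, suppose that $\phi$ has finite order and $M_a^\phi\neq\emptyset$. Consider the component at $\phi$ of the periodic cyclic homology of the Fr\'echet algebra $C^\infty(M)\rtimes\langle\phi\rangle$. By~\cite{BN}, the map
\begin{equation*}
a^0\otimes\cdots\otimes a^m\longmapsto\frac1{m!}\,f^0d\hat f^1\wedge\cdots\wedge d\hat f^m\big|_{M^\phi}
\end{equation*}
identifies it with the de Rham cohomology of $M^\phi$. Choose a cycle that corresponds to a top-degree form with integral $1$ on one connected component of $M_a^\phi$. Its pairing with $\varphi$ is $\kappa_n(2\pi)^{-a/2}{\det}^{-1/2}(1-\phi^\cN)$, which is not zero.
\end{proof}

Pairing with $K$-theory by Connes' index theorem~\cite{Co85} gives the local index formula. We extend $\varphi$ to matrices by means of the trace.

\begin{corollary}
If $n$ is even and $e\in M_r(\cA)$ is an idempotent, then
\begin{equation*}
\ind\big(eFe:e(\cH^+)^r\to e(\cH^-)^r\big)=\sum_{q}(-1)^q\frac{(2q)!}{q!}\,\varphi_{2q}(e,\dots,e).
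\end{equation*}
If $n$ is odd, $v\in M_r(\cA)$ is invertible and $P$ is the non-negative spectral projection of $D_g$, then
\begin{equation*}
\ind(PvP)=-\frac1{\sqrt\pi}\sum_q(-1)^qq!\,\varphi_{2q+1}(v^{-1},v,\dots,v^{-1},v).
\end{equation*}
\end{corollary}

On the sphere no curvature appears, by Lemma~\ref{lem:Omega}. This gives the following answer to the problem raised in~\cite{PW1}.

\begin{corollary}
Let $M$ be the round sphere $S^n$. For $\phi$ of finite order with $M^\phi\cong S^a$, $a\geq0$, the Connes-Chern character has the single component
\begin{equation*}
\frac{\kappa_n(2\pi)^{-a/2}}{a!\,{\det}^{1/2}(1-\phi^\cN)}\int_{M^\phi}f^0d\hat f^1\wedge\cdots\wedge d\hat f^a.
\end{equation*}
All other elements contribute zero, including the loxodromic and parabolic ones. On the crossed product by any torsion-free subgroup of $G$, discrete in the M\"obius group or not, the character is $\kappa_n(2\pi)^{-n/2}/n!$ times the transverse fundamental class of Connes~\cite{Co86}.
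\end{corollary}

\begin{remark}\label{rem:optimal}
The conformality of the action cannot be dropped. Let $\phi$ be a diffeomorphism covered by a smooth unitary automorphism $\phi^S$ of $S$, and suppose that $[F,U_\phi]$ is compact. Let $T$ be the action of $\phi$ on covectors at a point. Equality of principal symbols gives
\begin{equation*}
\phi^Sc(\xi)(\phi^S)^{-1}=\frac{|\xi|}{|T\xi|}\,c(T\xi).
\end{equation*}
So the map $\xi\mapsto(|\xi|/|T\xi|)\,\xi$ is linear. Every non-zero vector is an eigenvector of this map, so it is a scalar. Hence $|T\xi|/|\xi|$ does not depend on $\xi$, and $\phi$ is conformal.
\end{remark}

\begin{remark}
Theorem~\ref{thm:main} computes the character directly. It does not decide whether the residue Ansatz of Moscovici~\cite{Mo} holds for the full M\"obius group. We have not treated non-compact manifolds or pseudogroups.
\end{remark}

\end{document}
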